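\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\st}{\mathrm{step}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bW}{\bm{W}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Fluctuations of the Ising Log-Partition Function on Inhomogeneous Random Graphs: A Short Combinatorial Proof}
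\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The log-partition function of the Ising model on a dense graphon random graph without self-loops has Gaussian fluctuations of order $N^{-1}$ at high temperature. Bhowal and Mukherjee recently proved this central limit theorem (CLT) by replacing the spins with Gaussian variables and analyzing a random log-determinant. We give a short, self-contained proof of the same theorem under the same hypotheses. The classical even-subgraph expansion turns the partition function into an orthogonal series in the centered edge variables. Two counting arguments show that the linear part of this series dominates and identify its coefficients, and Lindeberg's theorem finishes the proof. No Gaussian comparison and no random matrix estimate is needed.
\end{abstract}

\section{Introduction}

The Ising model \cite{ising} describes binary spins that sit on the vertices of a network and tend to agree with their neighbors. For an inverse temperature $\beta>0$ and a symmetric $N\times N$ matrix $M$ of couplings, its partition function is
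\[
\cZ_N(\beta,M):=2^{-N}\sum_{\bm\sigma\in\{-1,1\}^N}\exp\left(\frac{\beta}{2N}\bm\sigma^\top M\bm\sigma\right).
\]
If $M$ is the adjacency matrix of a random graph, then $\log\cZ_N(\beta,M)$ is a random variable, and one may ask for the size and the law of its fluctuations.

The model on Erd\H{o}s--R\'enyi graphs goes back to Bovier and Gayrard \cite{BG}. Kabluchko, L\"owe, and Schubert \cite{KLS} found the high-temperature fluctuations of its partition function, and Mukherjee, Bhowal, Chatterjee, and Bhattacharya \cite{MBCB} extended their analysis to graphon models. Both papers allow self-loops. On a dense graph the loops alone produce the leading fluctuation, of order $N^{-1/2}$, so a finer analysis is required for the following loopless model.

\begin{defn}
Let $W:[0,1]^2\to[0,1]$ be symmetric, Borel measurable and Riemann integrable, with positive integral. Put $\omega_{ij}:=W(i/N,j/N)$ for distinct $i,j\in[N]:=\{1,\dots,N\}$, and $\omega_{ii}:=0$. The random graph $G(N,W)$ is given by the symmetric adjacency matrix $A_N=(A_{ij})$ with zero diagonal and independent entries $A_{ij}\sim\operatorname{Bernoulli}(\omega_{ij})$, $i<j$.
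\end{defn}

Let $T_W$ be the integral operator on $L^2[0,1]$ with kernel $W$. The purpose of this paper is to give a simpler proof of the next result, which is due to Bhowal and Mukherjee.

\begin{theorem}[{\cite[Theorem 1.2]{BM}}]\label{thm:main}
Let $\beta>0$ satisfy $\beta\|T_W\|_{\op}<1$, and set
\begin{align*}
U_\beta(x,y)&:=W(x,y)+\sum_{m=2}^\infty\beta^{m-1}\int_{[0,1]^{m-1}}W(x,x_1)W(x_1,x_2)\cdots W(x_{m-1},y)\dd x_1\cdots\dd x_{m-1},\\
\tau_\beta^2&:=\frac{\beta^4}{8}\int_{[0,1]^2}W(x,y)\bigl(1-W(x,y)\bigr)\bigl[1+2\bigl(U_\beta(x,y)-W(x,y)\bigr)\bigr]^2\dd x\dd y.
\end{align*}
Then
\[
N\bigl(\log\cZ_N(\beta,A_N)-\log\E\cZ_N(\beta,A_N)\bigr)\xrightarrow{\mathrm d}\cN(0,\tau_\beta^2)\qquad(N\to\infty).
\]
\end{theorem}

A constant graphon $W\equiv p$ has $U_\beta\equiv p/(1-\beta p)$, so the Erd\H{o}s--R\'enyi case reads as follows.

\begin{corollary}[{\cite[Corollary 1.3]{BM}}]
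If $W\equiv p$ and $0<\beta p<1$, the convergence above holds with
\[
\tau_\beta^2=\frac{\beta^4p(1-p)}{8}\left(1+\frac{2\beta p^2}{1-\beta p}\right)^2.
\]
\end{corollary}

The only earlier proof of Theorem~\ref{thm:main} that we know of is the one in \cite{BM}. It compares $\log\cZ_N$ with a log-determinant through two rounds of Rademacher-to-Gaussian replacement. It then proves a CLT for that log-determinant, treating the traces of orders one to four separately with the help of the matrix Bernstein and Efron--Stein inequalities. A limit theorem for the diagonal of a random resolvent removes the mean of this CLT, and a further comparison produces the annealed centering.

The tools used here are classical. The even-subgraph expansion is due to van der Waerden \cite{vdW}. Aizenman, Lebowitz, and Ruelle \cite{ALR} applied it to free-energy fluctuations in the Sherrington--Kirkpatrick (SK) model; see also Dey and Wu \cite{DW}. Proving a CLT by isolating the first term of an orthogonal expansion is Hoeffding's method \cite{Hoeffding}, developed for random graphs by Janson \cite{Janson}. For the model with loops, \cite{KLS} already approximates the partition function in $L^2$ by a linear function of the edges, at the coarser precision needed there. Our upper bounds by path deletion follow Fisher's self-avoiding walk bound \cite{Fisher} (see also \cite{SKZ}), and \eqref{eq:pairing} below is a crude analogue of Newman's Gaussian inequality \cite{Newman}. Two-point functions were compared with self-avoiding paths and with a resolvent, in the SK model, by Brennecke, Schertzer, Xu, and Yau \cite{BSXY}.

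What makes the present proof short is that we center the edge variables \emph{after} expanding in even subgraphs. The resulting coefficients are deterministic sums of nonnegative terms, so they can be estimated by deleting paths and overcounting. Each is normalized by the full even-subgraph sum, which therefore never has to be evaluated.

\subsection{Preliminaries}
Throughout, $\beta$ and $W$ are as in Theorem~\ref{thm:main}, $N$ is sufficiently large, and implied constants depend only on $\beta$ and $W$. We use the following notation.

\begin{enumerate}
\item An \emph{edge} $e=ij$ is a two-element subset of $[N]$, and $F,H,S$ denote sets of edges. The boundary $\partial H$ is the set of vertices of odd degree in $H$, and $H$ is \emph{even} if $\partial H=\varnothing$. Note that $\partial(H\sd S)=\partial H\sd\partial S$. A \emph{path} is a walk with no repeated vertex. Paths and cycles are identified with their edge sets.

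\item For a symmetric matrix $M$, write $M_H:=\prod_{e\in H}M_e$, with $M_\varnothing=1$. The step kernel of $M$ is $M^{\st}(x,y):=M_{\lceil Nx\rceil,\lceil Ny\rceil}$, for $x,y\in(0,1]$.

\item Put $\theta:=\tanh(\beta/N)$ and $\lambda:=\log\cosh(\beta/N)$. Then
\[
0<N\theta\le\beta,\qquad 0<N^2\lambda\le\beta^2/2,\qquad N\theta\to\beta,\qquad N^2\lambda\to\beta^2/2.
\]

\item Put $\bW_N:=(\omega_{ij})$, $\bar A:=A_N-\bW_N$, $B:=\theta\bW_N$, and $Q:=\sum_{m\ge1}B^m$. The \emph{weight} of an edge set $H$ is $B_H$, and the weight of a walk is the product of the entries of $B$ along its steps. Thus $Q_{ij}$ is the total weight of the walks of positive length from $i$ to $j$.

\item For $D\subseteq[N]$ and an edge set $S$, define
\begin{equation}\label{eq:c}
z(D):=\sum_{H:\,\partial H=D}B_H,\qquad z:=z(\varnothing)\ge1,\qquad
c(S):=\frac1z\sum_{\substack{H:\,\partial H=\partial S\\ H\cap S=\varnothing}}B_H.
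\end{equation}
Clearly $c(\varnothing)=1$ and $0\le c(S)\le z(\partial S)/z$. We abbreviate $c(\{e\})$ to $c_e$.
\end{enumerate}

The hypotheses on $\beta$ and $W$ enter only through two routine facts, checked in Lemma~\ref{lem:approx}. There is a constant $K\ge2$ such that
\begin{equation}\label{eq:Q}
0\le Q_{ij}\le K/N\qquad\text{for all }i,j\in[N],
\end{equation}
and
\begin{equation}\label{eq:kernels}
\bW_N^{\st}\to W\quad\text{and}\quad(Q/\theta)^{\st}\to U_\beta\qquad\text{in }L^2([0,1]^2).
\end{equation}

\subsection{Sketch of Proof}
There are four steps.
\begin{enumerate}
\item \textbf{Orthogonal expansion.} Up to a deterministic factor, the partition function equals $\exp(\lambda\sum_e\bar A_e)\sum_S\theta^{|S|}c(S)\bar A_S$.

\item \textbf{Single edges.} An edge set that contributes to $c_{ij}$ is typically a path from $i$ to $j$ together with an even set avoiding it. This gives $c_{ij}=Q_{ij}-B_{ij}+O(N^{-2})$ (Proposition~\ref{prop:one}).

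\item \textbf{Two or more edges.} Given $\partial S$ and all but two of the edges of $S$, there are at most $N$ choices for the last two. With a bound on $z(\partial S)/z$, this shows that the terms with $|S|\ge2$ have total variance $O(N^{-3})$ (Proposition~\ref{prop:many}).

\item \textbf{Lindeberg's theorem.} After taking logarithms, what remains is the sum of independent variables $\sum_e(\lambda+\theta c_e)\bar A_e$. The terms $\lambda$ and $\theta c_e$ account, respectively, for the terms $1$ and $2(U_\beta-W)$ in $\tau_\beta^2$.
\end{enumerate}

\begin{remark}
The first three steps use only \eqref{eq:Q}. They therefore apply to arbitrary edge probabilities with $\beta\|\bW_N/N\|_{\op}\le\rho$ for a fixed $\rho<1$, whether or not these come from a graphon. The log-determinant CLT that \cite{BM} obtains along the way is bypassed here, and we do not reprove it.
\end{remark}

\subsection{AI Declaration}
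This paper, including its proofs, was written by the AI system Claude.

\section{Proof of Theorem~\ref{thm:main}}

The theorem follows from a linear approximation of the log-partition function. Its proof uses the two deterministic estimates of Section~\ref{sec:ingredients}.

\begin{proposition}\label{prop:linear}
With $c_e$ as in \eqref{eq:c},
\[
\log\cZ_N(\beta,A_N)-\log\E\cZ_N(\beta,A_N)=\sum_e(\lambda+\theta c_e)\bar A_e+O_{\PP}(N^{-3/2}).
\]
\end{proposition}

\begin{proof}
For $a\in\{0,1\}$ and $s\in\{-1,1\}$ we have $\ee^{\beta as/N}=\ee^{\lambda a}(1+\theta as)$. Apply this on each edge, with $a=A_{ij}$ and $s=\sigma_i\sigma_j$, and expand the product. The average of $\prod_{ij\in F}\sigma_i\sigma_j$ over $\bm\sigma$ is $1$ if $F$ is even and $0$ otherwise. Since $\theta A_e=\theta\bar A_e+B_e$, we get
\[
\cZ_N(\beta,A_N)=\exp\Bigl(\lambda\sum_eA_e\Bigr)\sum_{F\text{ even}}\ \prod_{e\in F}(\theta\bar A_e+B_e).
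\]
Expanding the last product splits $F$ into disjoint sets $S$ and $H$, which contribute $\theta^{|S|}\bar A_S$ and $B_H$. Their union is even exactly when $\partial H=\partial S$. Hence
\begin{equation}\label{eq:factor}
\cZ_N(\beta,A_N)=\kappa\,\ee^XV,\qquad X:=\lambda\sum_e\bar A_e,\qquad V:=\sum_S\theta^{|S|}c(S)\bar A_S,
\end{equation}
where $\kappa:=z\exp(\lambda\sum_e\omega_e)$ is deterministic. In particular, $V>0$.

Write $V=1+V_1+V_2$, where $V_1:=\theta\sum_ec_e\bar A_e$ and $V_2$ collects the terms with $|S|\ge2$. The $\bar A_e$ are independent, centered and bounded by $1$. So the products $\bar A_S$ are orthogonal in $L^2$, with $\E\bar A_S^2\le1$, and $\E X=0$, $\E V=1$. Proposition~\ref{prop:one} and \eqref{eq:Q} give $c_e\le K/N$. Together with Proposition~\ref{prop:many}, this yields
\begin{equation}\label{eq:moments}
\E X^2\le N^2\lambda^2=O(N^{-2}),\qquad \E V_1^2\le\theta^2K^2=O(N^{-2}),\qquad \E V_2^2=O(N^{-3}).
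\end{equation}
Since $|X|\le\beta^2/4$, we have $\ee^X-1=O(|X|)$ and $\ee^X-1-X=O(X^2)$. By \eqref{eq:moments} and the Cauchy--Schwarz inequality,
\[
\E[\ee^XV]-1=\E[\ee^X-1-X]+\E[(\ee^X-1)(V-1)]=O(N^{-2}).
\]
Also $V-1=O_{\PP}(N^{-1})$, so $\log V=V-1+O_{\PP}(N^{-2})=V_1+O_{\PP}(N^{-3/2})$. Therefore \eqref{eq:factor} gives
\[
\log\cZ_N(\beta,A_N)-\log\E\cZ_N(\beta,A_N)=X+\log V-\log\E[\ee^XV]=X+V_1+O_{\PP}(N^{-3/2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $a_{ij}:=N^2(\lambda+\theta c_{ij})$ for $i\ne j$, and $a_{ii}:=0$. By Proposition~\ref{prop:linear} and Slutsky's theorem, it suffices to show that
\[
\Xi_N:=\frac1N\sum_{i<j}a_{ij}\bar A_{ij}\xrightarrow{\mathrm d}\cN(0,\tau_\beta^2).
\]
Proposition~\ref{prop:one} gives, uniformly in $i\ne j$,
\[
a_{ij}=N^2\lambda+(N\theta)^2\bigl(Q_{ij}/\theta-\omega_{ij}\bigr)+O(N^{-1}).
\]
By \eqref{eq:Q}, the right side is uniformly bounded, also when $i=j$. The diagonal blocks have total area $1/N$, so \eqref{eq:kernels} shows that $a^{\st}\to\frac{\beta^2}{2}[1+2(U_\beta-W)]$ in $L^2$. Since $a^{\st}$ and $\bW_N^{\st}$ are uniformly bounded and converge in $L^2$,
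\[
\operatorname{Var}(\Xi_N)=\frac12\int_{[0,1]^2}(a^{\st})^2\,\bW_N^{\st}\bigl(1-\bW_N^{\st}\bigr)\longrightarrow\tau_\beta^2.
\]
If $\tau_\beta^2=0$, the claim follows from Chebyshev's inequality. Otherwise it follows from Lindeberg's CLT, because the summands of $\Xi_N$ are independent, centered and uniformly $O(N^{-1})$.
\end{proof}

\section{Main ingredients for the proof of Theorem~\ref{thm:main}}\label{sec:ingredients}

Both estimates start from the same observation. If $H$ contains an edge set $\gamma$, then $B_H=B_\gamma B_{H\setminus\gamma}$ and $\partial(H\setminus\gamma)=\partial H\sd\partial\gamma$. As all weights are nonnegative, for each fixed $\gamma$ and $D$ we have
\begin{equation}\label{eq:delete}
\sum_{H\supseteq\gamma:\ \partial H=D}B_H\le B_\gamma\,z(D\sd\partial\gamma).
\end{equation}
We apply this to paths and cycles, which are supplied by two standard facts. First, every component of a graph has an even number of odd-degree vertices, so each $i\in\partial H$ is joined by a path in $H$ to another vertex of $\partial H$. Second, an even set is an edge-disjoint union of cycles.

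\begin{proposition}\label{prop:one}
For all $i\ne j$, we have $0\le Q_{ij}-B_{ij}-c_{ij}\le4K^3N^{-2}$.
\end{proposition}

\begin{proof}
Let $\cP$ be the set of paths from $i$ to $j$ with at least two edges, and let $p:=\sum_{\gamma\in\cP}B_\gamma$. Put $R:=I+Q$, which also counts walks of length zero. By \eqref{eq:Q} and $K\ge2$,
\[
\varepsilon:=\sum_{v=1}^NR_{iv}Q_{vv}R_{vj}\le\frac KN\bigl(2Q+Q^2\bigr)_{ij}\le\frac{2K^3}{N^2}.
\]
It is enough to prove that
\begin{equation}\label{eq:sandwich}
p\le Q_{ij}-B_{ij}\le p+\varepsilon\qquad\text{and}\qquad p-\varepsilon\le c_{ij}\le p.
\end{equation}

The quantity $Q_{ij}-B_{ij}$ is the total weight of the walks from $i$ to $j$ of length at least two. Such a walk either belongs to $\cP$ or visits some vertex $v$ twice. In the latter case it splits into a walk from $i$ to $v$, a closed walk of positive length at $v$, and a walk from $v$ to $j$. This proves the first half of \eqref{eq:sandwich}.

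Every $H$ in the sum defining $c_{ij}$ has boundary $\{i,j\}$ and omits the edge $ij$, so it contains some $\gamma\in\cP$. Summing \eqref{eq:delete} over $\gamma\in\cP$, with $D=\{i,j\}$, gives $c_{ij}\le p$.

Conversely, let $\gamma\in\cP$, and let $F$ be an even set that touches no vertex of $\gamma$. Then $H=\gamma\cup F$ occurs in the sum defining $c_{ij}$. Moreover $H$ determines the pair $(\gamma,F)$, because $\gamma$ is the component of $i$ in $H$. An even set that touches a given vertex $v$ contains a cycle through $v$, and these cycles have total weight at most $Q_{vv}$. By \eqref{eq:delete}, the even sets touching $v$ thus have total weight at most $zQ_{vv}$. Hence
\[
c_{ij}\ge\sum_{\gamma\in\cP}B_\gamma\Bigl(1-\sum_{v\text{ on }\gamma}Q_{vv}\Bigr)
=p-\sum_{v=1}^NQ_{vv}\sum_{\gamma\in\cP:\ v\text{ on }\gamma}B_\gamma\ge p-\varepsilon,
\]
where the last step follows by cutting $\gamma$ at $v$.
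\end{proof}

\begin{proposition}\label{prop:many}
We have $\displaystyle\sum_{|S|\ge2}\theta^{2|S|}c(S)^2=O(N^{-3})$.
\end{proposition}

\begin{proof}
Let $i\in D\subseteq[N]$. Every $H$ with $\partial H=D$ contains a path from $i$ to some $j\in D\setminus\{i\}$, so \eqref{eq:delete} gives
\[
z(D)\le\sum_{j\in D\setminus\{i\}}Q_{ij}\,z(D\setminus\{i,j\}).
\]
By \eqref{eq:Q} and induction on $m\ge0$, with the convention $(-1)!!=1$,
\begin{equation}\label{eq:pairing}
\frac{z(D)}{z}\le(2m-1)!!\left(\frac KN\right)^m\qquad\text{whenever }|D|=2m.
\end{equation}
There are at most $N^{2m}/(2m)!$ such sets $D$, and $((2m-1)!!)^2\le(2m)!$. Therefore
\begin{equation}\label{eq:level}
\sum_{|D|=2m}\left(\frac{z(D)}{z}\right)^2\le K^{2m}.
\end{equation}

Next, fix $D$ and $k\ge2$. Any $S$ with $|S|=k$ and $\partial S=D$ consists of a set $S'$ of $k-2$ edges and two further edges $e\ne f$ with $\partial\{e,f\}=D\sd\partial S'$. At most $N$ pairs $\{e,f\}$ have a prescribed boundary. Indeed, either the boundary has four vertices, which can be matched in $3$ ways, or it has two vertices, and the common endpoint of $e$ and $f$ can be chosen in $N-2$ ways. Since there are at most $N^{2(k-2)}/(k-2)!$ choices of $S'$,
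\begin{equation}\label{eq:count}
\#\{S:\ |S|=k,\ \partial S=D\}\le\frac{N^{2k-3}}{(k-2)!}.
\end{equation}

Finally, $c(S)\le z(\partial S)/z$, and $|\partial S|$ is even and at most $2|S|$. Grouping the sets $S$ by size and boundary, and using \eqref{eq:level} and \eqref{eq:count}, we obtain
\[
\sum_{|S|\ge2}\theta^{2|S|}c(S)^2
\le\sum_{k\ge2}\left(\frac\beta N\right)^{2k}\frac{N^{2k-3}}{(k-2)!}\sum_{m=0}^kK^{2m}
\le\frac{2}{N^3}\sum_{k\ge2}\frac{(\beta K)^{2k}}{(k-2)!}=O(N^{-3}).\qedhere
\]
\end{proof}

\appendix

\section{An approximation result}

It remains to check the two facts about the mean matrix quoted in the preliminaries. The argument is standard, and essentially the same one appears in \cite[Appendix~A]{BM}.

\begin{lemma}\label{lem:approx}
If $\beta\|T_W\|_{\op}<1$, then for all large $N$ the series defining $Q$ converges and satisfies \eqref{eq:Q}. Moreover, \eqref{eq:kernels} holds.
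\end{lemma}

\begin{proof}
Being Riemann integrable, $W$ is continuous almost everywhere. We have $\bW_N^{\st}\to W$ at every continuity point in $(0,1]^2$ off the diagonal, and hence in $L^2$ by bounded convergence. Let $T_N$ be the operator with kernel $\bW_N^{\st}$. The Hilbert--Schmidt norm of an integral operator is the $L^2$ norm of its kernel, so
\[
\|T_N-T_W\|_{\op}\le\|T_N-T_W\|_{\HS}\to0.
\]
The operator $T_N$ acts as the matrix $\bW_N/N$ on functions that are constant on each interval $((i-1)/N,i/N]$, and it vanishes on their orthogonal complement. Fix $\rho$ with $\beta\|T_W\|_{\op}<\rho<1$. For large $N$ we then have $\|B\|_{\op}=N\theta\|T_N\|_{\op}\le\rho$.

The entries of $B$ lie in $[0,\beta/N]$, so its columns $\bm b_i$ satisfy $\|\bm b_i\|_2^2\le\beta^2/N$. For $m\ge2$,
\[
0\le(B^m)_{ij}=\bm b_i^\top B^{m-2}\bm b_j\le\beta^2\rho^{m-2}/N.
\]
Summing over $m$ gives \eqref{eq:Q} with $K:=2+\beta+\beta^2/(1-\rho)$.

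Finally, $(Q/\theta)^{\st}$ and $U_\beta$ are the kernels of
\[
\sum_{m\ge1}(N\theta)^{m-1}T_N^m=(I-N\theta T_N)^{-1}T_N
\qquad\text{and}\qquad
\sum_{m\ge1}\beta^{m-1}T_W^m=(I-\beta T_W)^{-1}T_W,
\]
respectively. Both series converge in Hilbert--Schmidt norm, by the inequality $\|TT'\|_{\HS}\le\|T\|_{\op}\|T'\|_{\HS}$. By continuity of inversion, $(I-N\theta T_N)^{-1}\to(I-\beta T_W)^{-1}$ in operator norm. Since $T_N\to T_W$ in Hilbert--Schmidt norm, the same inequality shows that the products converge in Hilbert--Schmidt norm. This proves \eqref{eq:kernels}.
\end{proof}

\end{document}
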